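\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\title{Approximating Large Independent Sets Using Few Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lovett recently studied $N$-vertex graphs that are promised to contain an independent set of size $2^{-t}N$. We keep this promise, with $t$ fixed, and ask how large an independent set can be found in time $2^{O(T)}$. Exhaustive search loses a factor of $N/T$. We reduce the loss to $O((N/T)^\eps)$, deterministically, throughout the range $N^\beta\le T\le N$, for any constants $\eps,\beta>0$. Thus, for every constant $C$, an $r$-approximation takes time $\exp(O(N/r^C+N^\beta))$, whether $r$ is a large constant, polylogarithmic or polynomial. The same time suffices to color a $2^t$-colorable graph with $r$ colors.

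The main step finds a large induced subgraph whose edges are covered by a constant number of partitions into small parts. The proof combines conditioning of pseudo-marginals with a sampling lemma for monotone set functions.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $N$ vertices with independence number $\alpha(G)$. We study the problem of finding a large independent set under the promise $\alpha(G)\ge2^{-t}N$. Logarithms are in base two.

\paragraph{Polynomial and quasi-polynomial time approximation.}
Without a promise, approximating $\alpha(G)$ within $N^{1-\eps}$ is NP-hard~\cite{Has99,Zuc07}. With the promise and $t$ fixed, semidefinite rounding finds an independent set of size $N^{\Omega(2^{-t})}$~\cite{KMS98,AK98}. Lovett~\cite{Lov26} finds one of size $2^t$ in time $N^{O(t)}$ whenever $t\le c(\log N)^{1/3}$. For fixed $t$, his theorem on sparse sets gives size $N^{\Omega(1/t^2)}$.

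\paragraph{Exponential time approximation.}
Now allow time $2^{O(T)}$. Splitting $V$ into blocks of size $T$ and solving each block exactly gives an approximation ratio of about $N/T$. In other words, a ratio of $r$ costs $N/r$ in the exponent of the running time. Bansal, Chalermsook, Laekhanukit, Nanongkai and Nederlof~\cite{BCLNN} lowered this exponent to $\widetilde O(N/(r\log^2r)+r\log^2r)$ for all graphs. Under the promise, branching on vertices of high degree and then rounding as in~\cite{KMS98,AK98} gives an exponent of about $N/r^{1+\Theta(2^{-t})}$. Here the power of $r$ tends to one as $t$ grows.

We show that the power of $r$ can be made arbitrarily large, for every fixed $t$.

\begin{theorem}[Finding a nearly linear independent set]\label{thm:ind}
Fix an integer $t\ge1$ and $\eps,\beta\in(0,1)$. There is a constant $c>0$ with the following property. If $\alpha(G)\ge2^{-t}N$ and $T$ is an integer with $N^\beta\le T\le N$, then a deterministic algorithm finds, in time $2^{O(T)}$, an independent set of size at least
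\[
  cN(T/N)^\eps.
\]
\end{theorem}

\begin{corollary}\label{cor:ratio}
Fix integers $t,C\ge1$ and $\beta\in(0,1)$. For every $r\ge r_0(t,C,\beta)$, both of the following tasks take deterministic time $\exp(O(N/r^C+N^\beta))$:
\begin{enumerate}
\item finding an independent set of size at least $N/r$, if $\alpha(G)\ge2^{-t}N$;
\item coloring $G$ properly with at most $r$ colors, if $G$ is $2^t$-colorable.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $T=\lceil\max\{N/r^C,N^\beta\}\rceil$ and $\eps=1/(2C)$. Theorem~\ref{thm:ind} finds an independent set containing a $c/\sqrt r$ fraction of the vertices, which gives the first item. For the second, remove such sets until at most $T$ vertices remain. This uses $O(\sqrt r\log r)$ colors. Color the remaining vertices with $2^t$ more colors by exhaustive search.
\end{proof}

The loss depends only on $N/T$, and not on $N$ itself. For example, time $\exp(N/\log^{100}N)$ gives the ratio $(\log N)^{0.01}$, and time $\exp(N/2^{\sqrt{\log N}})$ gives the ratio $2^{0.01\sqrt{\log N}}$.

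Theorem~\ref{thm:ind} strengthens the conclusion of Lovett's theorem at the price of more time and a fixed $t$. It does not improve the approximation ratio attainable in quasi-polynomial time.

\paragraph{Covering the edges by few partitions.}
A partition of the vertices \emph{covers} an edge if both endpoints lie in the same part. Suppose that $s$ partitions together cover all edges, and that each part can be colored with $\chi$ colors. Giving every vertex the list of its $s$ colors is then a proper coloring with $\chi^s$ colors. Our main technical theorem finds such partitions, with $s$ constant, after a small loss in the number of vertices.

\begin{theorem}[Finding few partitions]\label{thm:cover}
Fix $q,\eps\in(0,1)$. There are constants $s,d_0$ with the following property. If $\alpha(G)\ge qN$ and $d$ is an integer with $d_0\le d\le N$, then a deterministic algorithm finds, in time $2^{O(N/d)}N^{O(1)}$, a set $U\subseteq V$ with $|U|\ge N/d^\eps$ and at most $s$ partitions of $U$. All parts have size at most $d^{1+\eps}$, and every edge of $G[U]$ is covered by one of the partitions.
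\end{theorem}

Theorem~\ref{thm:ind} follows by recursing on the parts. A part need not inherit the promise. We handle this by deleting subgraphs that violate it, as in Feige's algorithm~\cite{Fei04}.

\begin{proof}[Proof of Theorem~\ref{thm:ind} given Theorem~\ref{thm:cover}]
We prove the following by induction on $j\ge0$. For all $q,\eps\in(0,1)$ there is $c>0$ such that, if $\alpha(G)\ge qN$ and $N\le T^{1+j/2}$, then an independent set of size at least $cN\min\{1,(T/N)^\eps\}$ can be found in time $2^{O(T)}$. The theorem is the case $j=\lceil2/\beta\rceil$.

Let $d=\lceil N/T\rceil$. Exhaustive search in $d$ blocks finds an independent set of size at least $qN/d$. This settles $j=0$. For $j\ge1$ it lets us assume that $d$, and hence $T$, exceeds any given constant.

We maintain an induced subgraph $G'$, on $N'$ vertices, with
\begin{equation}\label{eq:invariant}
  \alpha(G')\ge\tfrac q2(N'+N).
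\end{equation}
Initially $G'=G$. By \eqref{eq:invariant}, $\alpha(G')\ge qN'/2$ and $N'\ge qN/2\ge d$. Apply Theorem~\ref{thm:cover} to $G'$, with density $q/2$ and with $\eps_1=\min\{\eps/2,1/(2j)\}$ in place of $\eps$. We obtain a set $U$ and at most $s$ partitions. Their parts have size at most
\[
  d^{1+\eps_1}\le\min\{d^2,\,4T^{j/2+1/4}\}\le\min\{d^2,\,T^{1+(j-1)/2}\}.
\]

Put $\eps_2=\eps/(6s)$. By induction, in any subset $C$ of a part with $\alpha(G[C])\ge q|C|/2$, we can find an independent set of size at least $c'|C|d^{-2\eps_2}$, for a constant $c'>0$. Try to color each part by repeatedly removing such an independent set from the set $C$ of its uncolored vertices.

If some call does not return a set of this size within its time bound, then $\alpha(G[C])<q|C|/2$. We then delete $C$ from $G'$, which preserves \eqref{eq:invariant}, and start again. This happens at most $N$ times.

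When no call fails, each part has been colored with $O(d^{2\eps_2}\log d)\le d^{3\eps_2}$ colors. Hence $G[U]$ is properly colored with at most $d^{3s\eps_2}=d^{\eps/2}$ colors. The largest color class has size at least $|U|d^{-\eps/2}\ge(qN/2)d^{-\eps}$. The algorithm makes polynomially many calls, each taking time $2^{O(T)}$.
\end{proof}

\subsection{Proof overview}

\paragraph{Graphs on strings.}
Suppose that the vertices are the strings of length $m$ over some alphabet, and that adjacent strings agree in at least half of the coordinates. Each coordinate defines a partition. If $m$ is bounded, we can use all of these partitions. If $m$ is large, then the alphabet has size only $N^{1/m}$. We can therefore afford to keep just the strings with a given first symbol, after which one partition covers every edge. In general, different edges can call for different mixtures of these two remedies. The difficulty is to find one choice that serves all edges.

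\paragraph{General graphs.}
We first condition a solution of the Lasserre relaxation on about $N/d$ vertices. On a constant fraction of the graph, each vertex is then noticeably correlated with only about $d$ others, and these include its neighbors. A random walk argument turns this into $O(\log d)$ partitions into small parts, such that every edge is covered by a constant fraction of them.

This is still too many partitions, since even two colors per part would give $d^{O(1)}$ colors in total. We select a constant number of them with the following property. For every edge $uv$, a constant fraction of the selected parts containing $u$ can be guessed \emph{jointly} from $v$, using a list of size $d^{O(\gamma)}$. Here $\gamma>0$ is as small as we like.

Finally, we mark the selected parts at random, and keep the vertices all of whose parts are marked. A vertex is kept with probability about $d^{-\eps/2}$. A union bound over its short list shows that, with good probability, it shares a part with each of its kept neighbors.

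\subsection{Related work}

\paragraph{Conditioning.}
Lovett~\cite{Lov26} conditions pseudo-marginals in order to raise inclusion probabilities. We use the same relaxation, but condition in order to reduce correlations. Lemma~\ref{lem:kernel} is the standard argument of~\cite{BRS11,RT12}. Arora and Ge~\cite{AG11} used this approach for coloring graphs of small threshold rank. Manurangsi and Trevisan~\cite{MT18} used nearly linear levels of the hierarchy for exponential time approximation of vertex cover and cut problems.

\paragraph{Small non-expanding sets.}
Lemma~\ref{lem:set} adapts the trace method of Arora, Barak and Steurer~\cite{ABS15}, in the regime of expansion close to one studied by Steurer~\cite{Ste10}. Lemma~\ref{lem:many} is a boosting argument~\cite{FS97}. The new step is the passage from logarithmically many partitions to a constant number.

\paragraph{Sampling and hashing.}
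Lemma~\ref{lem:net} uses the double sampling proof of the $\eps$-net theorem~\cite{HW87}. The choice of scales in Lemma~\ref{lem:sample} resembles the proof of the strong regularity lemma~\cite{AFKS00}. Marking parts separately and analyzing them jointly follows the idea of Slepian--Wolf coding~\cite{SW73}.

\paragraph{Exact algorithms.}
Two recent preprints give subexponential algorithms for 3-SAT~\cite{Cla26,Ope26}, and hence an exact $2^{o(N)}$ time algorithm for independent set. Corollary~\ref{cor:ratio} is therefore mainly of interest when $r$ grows with $N$. We do not use these algorithms.

\subsection{Open problems}

The statement we would most like to prove is that, for fixed $t$ and $\eps$, an independent set of size $N^{1-\eps}$ can be found in quasi-polynomial time. We could not prove it. Our recursion multiplies the number of partitions at each level, so we can only run it to bounded depth.

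A second problem is to let $t$ grow. Our proof uses compactness and gives no useful dependence on $t$. For algorithms based on the Lasserre hierarchy some restriction on $t$ is necessary, because of the integrality gaps for general graphs in~\cite{BPR}.

\paragraph{Paper organization.}
Section~\ref{sec:proof} proves Theorem~\ref{thm:cover}. Section~\ref{sec:ai} records how the paper was produced.

\section{Finding few partitions, efficiently}\label{sec:proof}

We first assume that the graph has a suitable positive semidefinite kernel, and construct the partitions in polynomial time. We then obtain such a kernel from pseudo-marginals.

\paragraph{Notation and definitions.}
An \emph{$(\eta,d)$-kernel} for $G$ is a positive semidefinite matrix $K\in[0,1]^{V\times V}$ such that
\[
  K(u,v)\ge\eta\quad\text{for all }uv\in E,
  \qquad
  \sum_{u\in V}K(u,v)\le d\quad\text{for all }v\in V.
\]
Its operator norm is at most $d$, and $G$ has maximum degree at most $d/\eta$. Every subgraph of $G$ inherits an $(\eta,d)$-kernel.

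In Sections~\ref{sec:many}--\ref{sec:few}, the parameters $\eta,\eps\in(0,1)$ are fixed, and we may take them to be rational. Constants may depend on them, and $d$ is a sufficiently large integer. Polynomial time means deterministic time $(Nd)^{O(1)}$. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Frobenius inner product and norm.

\subsection{Covering each edge by many partitions}\label{sec:many}

\begin{lemma}[A small set that keeps its edges]\label{lem:set}
There is a constant $\rho\in(0,1)$ with the following property. Suppose that $G$ has an $(\eta,d)$-kernel and at least one edge, and that its edges have rational weights in $[1/d,1]$. Then in polynomial time we can find a set $C$ of at most $d^{1+\eps}$ vertices, meeting some edge, such that the edges inside $C$ carry at least a $\rho$ fraction of the weight of the edges that meet $C$.
\end{lemma}

\begin{proof}
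Discard isolated vertices. Let $W$ be the weighted adjacency matrix, let $\pi(v)=\sum_uW(u,v)$, and let $w=\sum_v\pi(v)$. Put $\delta=\eps/4$. All weighted degrees lie in $[d^{-1},d^2]$. We can therefore split the vertices into $b=\lceil3/\delta\rceil$ classes, within each of which $\pi$ varies by a factor of at most $d^\delta$. Choose classes $X,Y$, possibly equal, with
\[
  \sum_{u\in X,v\in Y}W(u,v)\ge w/b^2,\qquad |X|\ge|Y|.
\]
Let $n=|X\cup Y|$, and define matrices indexed by $X\cup Y$ by
\[
  M(u,v)=\frac{W(u,v)}{\sqrt{\pi(u)\pi(v)}},\qquad P(u,v)=\frac{W(u,v)}{\pi(u)}.
\]
The matrix $M$ is symmetric with operator norm at most one, and the rows of $P$ sum to at most one. Moreover, $M^i(u,v)^2=P^i(u,v)P^i(v,u)$. The numbers $\tau_i=\|M^i\|^2$ are nonincreasing, and $\tau_0=n$.

We first show that they decay slowly. Write $K(u,v)=\langle a_u,a_v\rangle$. Let $F_X$ be the matrix whose row $v$ is $\sqrt{\pi(v)}\,a_v$ for $v\in X$ and zero otherwise, and define $F_Y$ in the same way. Both have squared norm at most $w$. With $\lambda=\eta/b^2$ we have $\langle F_Y,MF_X\rangle\ge\lambda w$, so $\|MF_X\|\ge\lambda\sqrt w$. For $r\ge1$, H\"older's inequality in an eigenbasis of $M$ gives
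\[
  \|MF_X\|\le\|F_X\|^{1-1/r}\|M^rF_X\|^{1/r},
  \qquad\text{and hence}\qquad
  \|M^rF_X\|^2\ge\lambda^{2r}w.
\]
The squared operator norm of $F_X$ is at most $d\max_{v\in X}\pi(v)\le2d^{1+\delta}w/n$. Taking $r=\lfloor\delta\log d/(2\log(1/\lambda))\rfloor$, we conclude that
\begin{equation}\label{eq:trace}
  \tau_r\ge\frac{\lambda^{2r}n}{2d^{1+\delta}}\ge\frac n{2d^{1+2\delta}}\ge\frac n{d^2}.
\end{equation}
Thus some $j<r$ satisfies $\tau_{j+1}\ge d^{-2/r}\tau_j\ge\theta\tau_j$, where $\theta=\lambda^{8/\delta}$ is a constant.

Next we truncate. For $i\in\{j,j+1\}$, obtain $B_i$ from $M^i$ by setting the entry $(u,v)$ to zero whenever $P^i(v,u)<d^{-1-3\delta}$. Each column of $B_i$ has at most $d^{1+3\delta}$ nonzero entries. By \eqref{eq:trace},
\[
  \|M^i-B_i\|^2\le d^{-1-3\delta}\sum_{u,v}P^i(u,v)\le nd^{-1-3\delta}\le2d^{-\delta}\tau_j.
\]
Since $\langle M^{j+1},M\cdot M^j\rangle=\tau_{j+1}$, it follows that
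\[
  \langle B_{j+1},MB_j\rangle\ge\tau_{j+1}-2\sqrt2\,d^{-\delta/2}\tau_j\ge\theta\tau_j/2.
\]
All entries are nonnegative, so $B=B_j+B_{j+1}$ satisfies $\langle B,MB\rangle\ge\theta\tau_j\ge\theta\|B\|^2/4$. Hence some nonzero column $g$ of $B$ satisfies $g^{\mathsf T}Mg\ge\theta\|g\|^2/4$. Its support has size at most $2d^{1+3\delta}\le d^{1+\eps}$.

Finally, set $y(u)=g(u)/\sqrt{\pi(u)}$ on $X\cup Y$ and $y(u)=0$ elsewhere. Let $Q=\sum_u\pi(u)y(u)^2$. We have
\[
  \sum_{u,v}W(u,v)y(u)y(v)\ge\theta Q/4,\qquad
  \sum_{u,v}W(u,v)\max\{y(u),y(v)\}^2\le2Q.
\]
By Cauchy--Schwarz, $\sum_{u,v}W(u,v)\min\{y(u),y(v)\}^2\ge\theta^2Q/32$. Integrating over $z\ge0$, we find a nonempty level set $C=\{u:y(u)^2>z\}$ with
\[
  \sum_{u,v\in C}W(u,v)\ge\frac{\theta^2}{32}\sum_{u\in C}\pi(u).
\]
This gives the required property with $\rho=\theta^2/64$. Up to a positive scalar, $y$ is a sum of truncated columns of $P^j$ and $P^{j+1}$. All candidates for $C$ can therefore be listed and tested with rational arithmetic.
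\end{proof}

\begin{lemma}[Many partitions]\label{lem:many}
There is a constant $\kappa\in(0,1)$ with the following property. If $G$ has an $(\eta,d)$-kernel, then in polynomial time we can find $R=O(\log d)$ partitions of $V$, with parts of size at most $d^{1+\eps}$, and a set $V_0$ of at least $N/2$ vertices, such that every edge of $G[V_0]$ is covered by at least $\kappa R$ of the partitions.
\end{lemma}

\begin{proof}
We build the partitions one at a time. An edge that has been covered $a$ times so far is \emph{active} if $a<\log d$. In that case its weight is $2^{-a}\in[1/d,1]$.

To build the next partition, apply Lemma~\ref{lem:set} to the active edges. Make the resulting set a part, delete its vertices, and repeat while active edges remain. The leftover vertices become singletons. This partition covers at least a $\rho$ fraction of the active weight, so that weight shrinks by a factor of $1-\rho/2$ or better.

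Initially the weight is at most $Nd^2$. After $R=\lceil8\rho^{-1}\log d\rceil$ rounds it is at most $Nd^{-2}$, so at most $N/d$ edges are active. Delete one endpoint of each to obtain $V_0$. Every remaining edge is covered at least $\log d\ge\rho R/9$ times.
\end{proof}

\subsection{Sampling for monotone set functions}\label{sec:sample}

Let $\Lambda$ be a nonempty finite set, and let $f:2^\Lambda\to[0,1]$ be monotone under inclusion. For a parameter $\gamma\in(0,1)$, write
\[
  X\to A\qquad\text{if}\qquad f(X\cup A)\le f(X)+\gamma.
\]
In our application, this says that the coordinates in $A$ are easy to guess from those in $X$. If $X\to A$, then $X\to A'$ for every $A'\subseteq A$. A tuple is identified with the set of its entries when we use this notation.

\begin{lemma}[A small net]\label{lem:net}
For all $p,\gamma\in(0,1)$ there is an integer $J$ with the following property. For every $\Lambda$, $f$, $r\ge1$ and nonempty $\mathcal G\subseteq\Lambda^r$, there is $\mathcal A\subseteq\mathcal G$ with $|\mathcal A|\le J$ such that the following holds. Whenever $Z\subseteq\Lambda$ contains at least a $p$ fraction of the tuples in $\mathcal G$, there are $A\in\mathcal A$ and a nonempty $X\subseteq Z$ with $|X|\le2r/\gamma$ and $X\to A$.
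\end{lemma}

\begin{proof}
Suppose that no such $\mathcal A$ exists. Draw $A_1,\ldots,A_{2J}$ independently and uniformly from $\mathcal G$. Choose a set $Z$, depending only on the first $J$ tuples, for which those tuples fail. If $J$ is large, then with probability at least $1/2$, at least $pJ/2$ of the last $J$ tuples lie in $Z$. Suppose that this happens.

Let $X$ be one of these tuples. While one of them, say $A_i$, does not satisfy $X\to A_i$, add its entries to $X$. Each addition raises $f(X)$ by more than $\gamma$. The final set $X\subseteq Z$ is therefore a union of at most $2/\gamma$ sampled tuples. The set
\[
  D(X)=\{i\in[2J]:X\to A_i\}
\]
has at least $pJ/2$ elements. By the choice of $Z$, it lies in the second half of the sample.

Now fix the $2J$ sampled tuples and put them in random order. There are at most $(2J+1)^{2/\gamma}$ unions $X$ of at most $2/\gamma$ of them. For each union with $|D(X)|\ge pJ/2$, the probability that $D(X)$ lands in the second half is at most $2^{-pJ/2}$. Hence $1/2\le(2J+1)^{2/\gamma}2^{-pJ/2}$, which is false for large $J$.
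\end{proof}

The next lemma asks for more: a constant fraction of the sample must be easy to guess all at once.

\begin{lemma}[One sample for all large sets]\label{lem:sample}
For all $\kappa,\gamma\in(0,1)$ there is an integer $s$ with the following property. For every $\Lambda$ and $f$, there is a sequence $h_1,\ldots,h_m\in\Lambda$, with $1\le m\le s$, such that the following holds. For every $Z\subseteq\Lambda$ with $|Z|\ge\kappa|\Lambda|$, there are nonempty sets $X\subseteq Z$ and $A\subseteq\Lambda$ of size at most $s$, and a set $I\subseteq[m]$ with $|I|\ge\kappa m/2$, such that
\[
  X\to A\qquad\text{and}\qquad A\to\{h_i:i\in I\}.
\]
\end{lemma}

\begin{proof}
Call a tuple $A$ \emph{$k$-good} if there is a set $F\subseteq\Lambda$, with $|F|\ge\kappa|\Lambda|$, such that $A\to B$ for at least half of the tuples $B\in F^k$. We call $F$ a \emph{witness}. A $k$-good tuple is also $k'$-good for all $k'\le k$.

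Suppose that the lemma is false. For each $n$, choose $(\Lambda_n,f_n)$ for which the conclusion fails with $s=n$. Let $g_n(r,k)$ be the fraction of tuples in $\Lambda_n^r$ that are $k$-good. Pass to a subsequence along which $g_n(r,k)$ converges to a limit $g(r,k)$, for all $r,k\ge1$.

\emph{Choosing the scales.}
Put $b=\lceil4/\gamma\rceil$ and $r_0=1$. For $i=0,\ldots,b-1$, choose $k_i\ge1$ with
\[
  g(r_i,k_i)<\inf_kg(r_i,k)+\kappa^{r_i}/4,
\]
and set $r_{i+1}=r_i+k_i$. Let $J$ be given by Lemma~\ref{lem:net} for $p=\kappa^{r_b}/4$ and $\gamma$. Choose $m$ so large that
\begin{equation}\label{eq:binomial}
  \Pr[\operatorname{Bin}(m,\kappa)<\kappa m/2]\le\frac1{3bJ},
\end{equation}
and put $k=\max\{3bJm,r_b\}$. Finally, fix $n\ge\max\{m,2r_b/\gamma\}$ in the subsequence, so large that
\begin{equation}\label{eq:stable}
  g_n(r_i,k_i)-g_n(r_i,k)<\kappa^{r_i}/4\qquad\text{for all }i<b.
\end{equation}
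We show that $(\Lambda,f)=(\Lambda_n,f_n)$ satisfies the conclusion with $s=n$, a contradiction.

\emph{Every large set contains many $k$-good tuples.}
Let $|Z|\ge\kappa|\Lambda|$, and let $z_1,z_2,\ldots$ be independent uniform elements of $Z$. Since $f$ takes values in $[0,1]$, some $i<b$ satisfies
\[
  \E\bigl[f(\{z_1,\ldots,z_{r_{i+1}}\})-f(\{z_1,\ldots,z_{r_i}\})\bigr]\le1/b\le\gamma/4.
\]
The difference is nonnegative, so it exceeds $\gamma$ with probability at most $1/4$. Thus at least half of the tuples in $Z^{r_i}$ are $k_i$-good, with witness $Z$. They make up at least a $\kappa^{r_i}/2$ fraction of $\Lambda^{r_i}$. By \eqref{eq:stable}, at least a $\kappa^{r_i}/4\ge p$ fraction of $\Lambda^{r_i}$ consists of $k$-good tuples contained in $Z$. Their witnesses may now differ from $Z$.

For each $i<b$, apply Lemma~\ref{lem:net} to the family of $k$-good tuples in $\Lambda^{r_i}$, if it is nonempty. Let $\mathcal A$ be the union of the resulting nets, so that $|\mathcal A|\le bJ$. For every $Z$ as above, there are then $A\in\mathcal A$ and a nonempty $X\subseteq Z$ with $|X|\le2r_b/\gamma$ and $X\to A$.

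\emph{Choosing the sample.}
Draw $h_1,\ldots,h_m$ independently and uniformly from $\Lambda$. Fix $A\in\mathcal A$ and a witness $F$ that it is $k$-good. Let $\sigma$ be the probability that $A\to B$ fails for a uniform $B\in F^m$. A uniform tuple in $F^k$ contains $3bJ$ independent blocks of length $m$. Hence $(1-\sigma)^{3bJ}\ge1/2$, and so $\sigma\le1/(3bJ)$.

Let $I=\{i:h_i\in F\}$. Given $I$, the elements $h_i$ with $i\in I$ are independent and uniform in $F$. Therefore $A\to\{h_i:i\in I\}$ fails with probability at most $\sigma$. By \eqref{eq:binomial}, we have $|I|<\kappa m/2$ with probability at most $1/(3bJ)$. A union bound shows that, with probability at least $1/3$, the sample works for every $A\in\mathcal A$.
\end{proof}

\subsection{Reducing the number of partitions}\label{sec:few}

\begin{lemma}[Few partitions from a kernel]\label{lem:few}
There is a constant $s$ with the following property. If $G$ has an $(\eta,d)$-kernel, then in polynomial time we can find a set $U$ with $|U|\ge N/d^\eps$, and at most $s$ partitions of $U$ with parts of size at most $d^{1+\eps}$, that together cover all edges of $G[U]$.
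\end{lemma}

\begin{proof}
Take the partitions $\mathcal P_1,\ldots,\mathcal P_R$, the set $V_0$ and the constant $\kappa$ from Lemma~\ref{lem:many}. Put $\Lambda=[R]$ and $\gamma=\eps\kappa/32$, and let $s$ be given by Lemma~\ref{lem:sample}.

For a vertex $u$ and a nonempty $A\subseteq\Lambda$, let $[u]_A$ be the set of vertices that share a part with $u$ in $\mathcal P_a$ for every $a\in A$. Then $1\le|[u]_A|\le d^2$. Define a monotone function with values in $[0,1]$ by
\[
  f_u(\emptyset)=0,\qquad f_u(A)=1-\frac{\log|[u]_A|}{2\log d}.
\]
For this function and a nonempty $X$, the relation $X\to A$ says that
\begin{equation}\label{eq:list}
  |[u]_{X\cup A}|\ge d^{-2\gamma}|[u]_X|.
\end{equation}

For each $u\in V_0$, find a sequence as in Lemma~\ref{lem:sample} for $f_u$. Exhaustive search takes polynomial time, since $2^R=d^{O(1)}$. There are at most $sR^s$ sequences. One of them, say $h_1,\ldots,h_m$, therefore works for all vertices of a set $V_1\subseteq V_0$ with $|V_1|\ge N/(2sR^s)$. Give each vertex $u$ the $m$ \emph{labels} $(i,C)$, where $i\in[m]$ and $C$ is the part of $\mathcal P_{h_i}$ containing $u$. Call an edge of $G[V_1]$ \emph{bad} if its endpoints share no label. We need a large subset of $V_1$ with no bad edge.

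\emph{Counting signatures.}
Fix $v\in V_1$. For a bad edge $uv$, let $Z\subseteq\Lambda$ index the partitions that cover it, so that $|Z|\ge\kappa R$. Choose $X,A,I$ as in Lemma~\ref{lem:sample}, for the function $f_u$ and this $Z$. The \emph{signature} of $u$ is the set of its labels $(i,C)$ with $i\in I$. It consists of at least $\kappa m/2$ labels, none of which belongs to $v$.

We claim that at most $R^{2s}2^sd^{4\gamma}$ signatures arise for this $v$. There are at most $R^{2s}2^s$ choices of $(X,A,I)$. Fix one, and write $H=\{h_i:i\in I\}$. Since $X\subseteq Z$, we have $[u]_X=[v]_X$. The possible classes $[u]_{X\cup A}$ are disjoint subsets of $[v]_X$, so by \eqref{eq:list} there are at most $d^{2\gamma}$ of them. Each determines $[u]_A$. Given $[u]_A$, the relation $A\to H$ leaves at most $d^{2\gamma}$ choices for $[u]_{A\cup H}$, for the same reason. This last class determines the signature, which proves the claim.

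\emph{Marking labels.}
Let $p$ be the power of two with $\frac12d^{-\eps/(2m)}<p\le d^{-\eps/(2m)}$. Mark each label independently with probability $p$. A vertex of $V_1$ is \emph{kept} if all its labels are marked. Let $U$ consist of the kept vertices that have no bad edge to a kept vertex.

Condition on $v$ being kept. A given signature is then entirely marked with probability at most $p^{\kappa m/2}\le d^{-8\gamma}$. Hence $v\notin U$ with conditional probability at most $R^{2s}2^sd^{-4\gamma}$. This is at most $1/2$ for large $d$, because $R=O(\log d)$. It follows that
\[
  \E|U|\ge\frac{p^m|V_1|}2\ge\frac{Nd^{-\eps/2}}{2^{s+2}sR^s}\ge\frac N{d^\eps}.
\]
The restrictions of $\mathcal P_{h_1},\ldots,\mathcal P_{h_m}$ to $U$ cover all edges of $G[U]$.

Every event in this calculation involves at most $2m$ labels. We may therefore use $2m$-wise independent marks. Polynomials of degree less than $2m$ over a finite field of characteristic two give a sample space of polynomial size, and we try all of its points.
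\end{proof}

\subsection{Finding a kernel using pseudo-marginals}

A level-$L$ pseudo-distribution on independent sets consists of numbers $\mu(S)$, for $S\subseteq V$ with $|S|\le2L$, such that
\[
  \mu(\emptyset)=1,\qquad\mu(S)=0\text{ if $S$ contains an edge},\qquad
  \bigl(\mu(A\cup B)\bigr)_{|A|,|B|\le L}\succeq0.
\]
This is the Lasserre relaxation~\cite{Lau03}, in the form used in~\cite{Lov26}. We need three standard facts.

First, if $L\ge1$, then $0\le\mu(v)\le1$ for all $v$, and the covariance matrix $\Sigma(u,v)=\mu(\{u,v\})-\mu(u)\mu(v)$ is positive semidefinite.

Second, we can \emph{reveal} a vertex $v$. This replaces $\mu(S)$ by
\[
  \frac{\mu(S\cup\{v\})}{\mu(v)}\quad\text{with probability }\mu(v),
  \qquad\text{and otherwise by}\quad
  \frac{\mu(S)-\mu(S\cup\{v\})}{1-\mu(v)}.
\]
The result is a pseudo-distribution of level $L-1$. After several such steps, the result depends only on the revealed vertices and their outcomes.

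Third, write $D=\sum_{i\le2L}\binom Ni$. In time $D^{O(1)}$ one can compute a rational pseudo-distribution with $\sum_v\mu(v)\ge\alpha(G)/2$. Indeed, use as coordinates the nonempty independent sets of size at most $2L$. The feasible region lies in a cube of side two. It contains the full-dimensional $0/1$ simplex given by the point masses on these sets and on the empty set. It thus contains a ball of radius $2^{-D^{O(1)}}$, and the ellipsoid method applies~\cite{GLS88}.

\begin{lemma}[A kernel after conditioning]\label{lem:kernel}
Suppose that $\alpha(G)\ge qN$ and $2\le L\le N/2$. In deterministic time $D^{O(1)}$ we can find a set $V'$ of at least $qN/8$ vertices such that $G[V']$ has a $\bigl((q/4)^4,\,16N/(qL)\bigr)$-kernel.
\end{lemma}

\begin{proof}
Compute $\mu$ as above, and reveal $L-1$ independent uniform vertices, one at a time. At each stage, let $K(u,v)=\Sigma(u,v)^2$. This matrix has entries in $[0,1]$, and it is positive semidefinite by the Schur product theorem.

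When $v$ is revealed, the new marginal of $u$ has mean $\mu(u)$ and variance $\Sigma(u,v)^2/\Sigma(v,v)\ge K(u,v)$. If $\Sigma(v,v)=0$, then both this variance and $K(u,v)$ are zero. So each step raises the expectation of $\sum_u\mu(u)^2\in[0,N]$ by at least $N^{-1}\E\sum_{u,v}K(u,v)$. Consequently, at some stage,
\[
  \E\sum_{u,v}K(u,v)\le\frac{N^2}{L-1}\le\frac{2N^2}L,
  \qquad
  \E\sum_v\mu(v)\ge\frac{qN}2.
\]
At that stage, the expected number of vertices with $\mu(v)\ge q/4$ is at least $qN/4$. The expected number of rows of $K$ with sum above $16N/(qL)$ is at most $qN/8$. Hence, for some outcome, the set
\[
  V'=\Bigl\{v:\mu(v)\ge q/4,\ \sum_uK(u,v)\le16N/(qL)\Bigr\}
\]
has size at least $qN/8$. Every edge $uv$ of $G[V']$ satisfies $K(u,v)=\mu(u)^2\mu(v)^2\ge(q/4)^4$. The restriction of $K$ to $V'$ is thus the required kernel. We find it by trying all sets of at most $L-1$ revealed vertices and all outcomes. There are at most $2^LD\le D^2$ possibilities.
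\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We may assume that $q$ and $\eps$ are rational. Let $L=\lceil N/(d\log d)\rceil+1$, so that $2\le L\le N/2$ when $d_0$ is large. Lemma~\ref{lem:kernel} gives a set $V'$ of at least $qN/8$ vertices such that $G[V']$ has an $(\eta,d')$-kernel, where
\[
  \eta=(q/4)^4,\qquad d'=\lceil16q^{-1}d\log d\rceil.
\]
Apply Lemma~\ref{lem:few} to $G[V']$, with $d'$ and $\eps/2$ in place of $d$ and $\eps$. For large $d_0$, the resulting set and the parts $C$ of the resulting partitions satisfy
\[
  |U|\ge\frac{qN}{8(d')^{\eps/2}}\ge\frac N{d^\eps},
  \qquad
  |C|\le(d')^{1+\eps/2}\le d^{1+\eps}.
\]
The number of partitions is bounded in terms of $q$ and $\eps$ alone. Finally,
\[
  D\le\Bigl(\frac{eN}{2L}\Bigr)^{2L}\le(2d\log d)^{2L}=2^{O(N/d)}N^{O(1)},
\]
which gives the running time.
\end{proof}

\section{AI methodology}\label{sec:ai}

The proofs and the text were produced by an AI language model, starting from~\cite{Lov26}. They have not been refereed or formally verified.

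\end{document}
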